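\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\MCG}{\mathrm{MCG}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SxS}{S^2\times S^2}

\title{Exotic $\RR^4$'s with Diffeomorphism Groups of Infinite Rank}
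\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct continuum many exotic $\RR^4$'s, each an open subset of the standard one, whose compactly supported mapping class groups have infinite rank. This answers a question of Shivkumar. Every higher homotopy group of their compactly supported diffeomorphism groups has infinite rank as well. For a second continuum of examples, the rank stays infinite in every degree after passing to the full diffeomorphism group.
\end{abstract}

\maketitle

\section{Introduction}

The diffeomorphism group of the standard $\RR^4$ retracts onto $O(4)$, and the Alexander trick contracts every compactly supported family of homeomorphisms of $\RR^4$. Neither argument applies to diffeomorphisms of an exotic copy $\R$ of $\RR^4$. In particular, the homotopy groups of the compactly supported diffeomorphism group $\Diff_c(\R)$, beginning with $\MCG_c(\R)=\pi_0\Diff_c(\R)$, record purely smooth phenomena.

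Gompf \cite{Gom18} found exotic $\RR^4$'s with uncountably many isotopy classes of diffeomorphisms, which he detected by their behavior at infinity. Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite[Theorem C]{KLMM} found one with $\MCG_c\neq 1$. Using the diffeomorphism corks of \cite{KMPW}, Shivkumar \cite[Theorem 1.2]{Shi} then produced, for each finite $n$, uncountably many for which $\MCG_c$ has rank at least $n$. He asked whether the rank can be infinite \cite[Question 1.4]{Shi}.

An infinite end sum is the natural candidate, but one summand may destroy the invariants that detect the diffeomorphisms of another. This cannot happen if the summands embed in the standard $\RR^4$. We construct such summands, for families with any number of parameters:

\begin{proposition}\label{prop:intro}
For each $k\ge0$ there are a closed simply-connected $4$-manifold $Z$, an open set $R_k\subset Z$ homeomorphic to $\RR^4$, and a class $\alpha_k\in\pi_k\Diff_c(R_k)$ whose extension to $Z$ has odd families Seiberg--Witten invariant. Moreover, there is a smooth embedding $R_k\to\RR^4$ under which $\alpha_k$ becomes trivial.
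\end{proposition}

This answers the question in all degrees at once. Write $\ZZ^\infty$ for the free abelian group of countably infinite rank.

\begin{theorem}\label{thm:A}
There are continuum many pairwise nondiffeomorphic open subsets $\R$ of the standard $\RR^4$, each homeomorphic to $\RR^4$, such that $\pi_k\Diff_c(\R)$ surjects onto $\ZZ^\infty$ for every $k\geq 0$. In particular, $\MCG_c(\R)$ has infinite rank.
\end{theorem}

Both cardinalities are optimal, since these groups are countable and there are only continuum many smooth manifolds. The classes we detect die in the standard $\RR^4$, so they are different in kind from the ball-supported classes of \cite{Wat,KPT}. We detect them using infinitely many embeddings of $\R$ in closed manifolds, which is why the non-localization theorem of Konno--Mallick \cite{KoM} is no obstacle.

A compactly supported family may become trivial once isotopies are allowed to move the end, as every family supported in a ball does. Our second result rules this out for another collection of examples.

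\begin{theorem}\label{thm:B}
There are continuum many pairwise nondiffeomorphic exotic $\RR^4$'s $\R$ such that, for every $k\ge 0$, the image of $\pi_k\Diff_c(\R)\to\pi_k\Diff(\R)$ surjects onto $\ZZ^\infty$.
\end{theorem}

For these manifolds every higher homotopy group of $\Diff(\R)$ has infinite rank.

Our families come from an exotic pair that becomes diffeomorphic as soon as a certain curve bounds an embedded framed disc. A sphere's worth of such discs then gives a sphere's worth of diffeomorphisms. We obtain the discs from a grope whose caps intersect in pairs, and enclose the capped grope in a topological $\RR^4$ by adding Casson handles. For Theorem~\ref{thm:B}, one pair of caps passes through a further end summand, and the adjunction inequality prevents the family from being pushed off that summand.

Several ingredients are borrowed. Turning an exotic pair into a diffeomorphism by means of a reflection is Ruberman's idea \cite{Rub}. On closed manifolds it was extended to spherical families by Auckly--Ruberman \cite{AuR}, and to families over tori in \cite{Kon,KL}. The enclosure by Casson handles follows \cite{Cas,DF}, and Bi\v{z}aca--Gompf \cite{BG} built Casson towers in elliptic surfaces much as we build gropes. Our exotic pair is close in spirit to \cite{AkR,Gom17}, and our use of gropes parallels the Bing doubling in \cite{HKKMPS}. Trading a stabilization for an end sum, as in Lemma~\ref{lem:V}, is an idea of Freedman--Taylor \cite{FT}.

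The manifolds in Theorem~\ref{thm:B} do not embed in $\RR^4$, and we do not know whether the two theorems can be combined.

\begin{question}
Can an open subset of the standard $\RR^4$ satisfy the conclusion of Theorem~\ref{thm:B}?
\end{question}

\subsection{Notation and Conventions}
Manifolds are smooth and oriented unless called topological, and codimension zero embeddings preserve orientation. An \emph{$\RR^4$-homeomorph} is a smooth manifold homeomorphic to $\RR^4$. A submanifold is \emph{$\pi_1$-negligible} if its exterior is simply connected.

The group $\Diff(M)$ has the weak $C^\infty$ topology, and $\pi_k\Diff_c(M)$ is the colimit of $\pi_k\Diff_\partial(L)$ over compact codimension zero submanifolds $L\subset M$. This colimit is countable. It is functorial for open embeddings, and isotopic embeddings induce the same map.

We fix a diffeomorphism $r$ of $\SxS$ that is isotopic to the product of two reflections and is the identity on a ball. It acts by $-1$ on $H_2$. In a connected sum with several copies of $\SxS$, we write $r_i$ for $r$ on the $i$th copy, extended by the identity.

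\section{Slice Exteriors}

\subsection{Background}
A \emph{cap} for a framed knot in $\partial W$ is an embedded disc in $W$, bounded by the knot, over which the framing extends. When convenient we thicken a cap to an embedding of the $2$-handle $H=D^2\times D^2$ that is standard near the attaching region.

\begin{definition}
A \emph{slice exterior} is a compact $4$-manifold $P$ with a framed link in $\partial P$ such that attaching $2$-handles along the link gives a manifold $\widehat P$ diffeomorphic to $B^4$. The components of the link are the \emph{tips} of $P$.
\end{definition}

We use the following results of Casson \cite[Lecture I]{Cas} and Freedman \cite[\S\S1--3]{Fre}; see also \cite{FQ,GS}.

\begin{theorem}\label{thm:CF}
Let $W$ be a simply-connected $4$-manifold.
\begin{enumerate}
\item Let $d_1,\dots,d_m$ be singular discs bounded by the components of a framed link in $\partial W$, with $d_i\cdot d_j=0$ for all $i,j$, where squares are taken relative to the framing. Suppose there are classes $x_i\in H_2(W)$ of even square with $x_i\cdot d_j=\delta_{ij}$. Then $W$ contains disjoint Casson handles attached along the framed link. By construction, their first $h$ stages have simply-connected complement for every $h$.
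\item A Casson handle is homeomorphic to $D^2\times\Int D^2$ and embeds smoothly in it, in both cases relative to the attaching region. Its interior is diffeomorphic to $\RR^4$. Replacing everything above the $h$th stage by $2$-handles gives a standard $2$-handle.
\item If $x,y\in H_2(W)$ satisfy $x^2=y^2=0$ and $x\cdot y=1$, then $W$ contains a locally flat topological copy of $(\SxS)\setminus\Int B^4$.
\end{enumerate}
\end{theorem}

Call a $4$-manifold \emph{odd} if it has a homology class of odd square.

\begin{lemma}\label{lem:casson}
The conclusion of Theorem~\ref{thm:CF}(1) holds for a framed link $\beta\subset\partial W$ if $W$ is simply connected and odd, and there are closed oriented surfaces $x_i\subset\partial W$ with $x_i\cdot\beta_j=\delta_{ij}$. In particular, it holds for the tips of a $\pi_1$-negligible slice exterior $P$ in the interior of an odd manifold $M$.
\end{lemma}

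\begin{proof}
Choose singular discs $d_i$ for the $\beta_i$. All classes in $H_2(W)$ are spherical, so we may add them to the $d_i$. Adding a class of odd square where necessary makes every $d_i^2$ even. The $x_j$ pair trivially with $H_2(W)$. Hence adding $\pm x_j$ to $d_i$ changes $d_i\cdot d_j$ by $\pm1$ if $i\ne j$ and by $\pm2$ if $i=j$, and changes no other intersection number. So we can make all of these numbers zero.

Now let $W$ be the exterior of $P$. The boundary $\partial P$ is zero surgery on a slice link whose meridians are the tips, so the surfaces $x_i$ exist. Also $H_2(M,W)\cong H^2(P)=0$. Thus $H_2(W)\to H_2(M)$ is onto and $W$ is odd.
\end{proof}

The interior $R\subset M$ of the union of $P$ with these Casson handles is a \emph{slice $\RR^4$ built on $P$}. By Theorem~\ref{thm:CF}(2), it is homeomorphic to $\Int\widehat P\cong\RR^4$ and embeds smoothly there, by maps that are the identity on $\Int P$.

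One stabilization is enough to cap two curves, if the caps are allowed to meet each other. This is Norman's trick \cite{Nor}.

\begin{lemma}\label{lem:norman}
Let $d,d'$ be disjoint immersed discs of square zero in a connected $4$-manifold $U$, bounded by framed knots in $\partial U$. These knots have caps $c,c'$ in $U\#(\SxS)$ such that $c'$ is transverse to $c$ and to $rc$, and $c\cdot c'=rc\cdot c'=0$.
\end{lemma}

\begin{proof}
Let $\sigma,\sigma^*$ be the two factor spheres. Add local kinks to $d$ until its signed count of double points is zero, and tube it to $\sigma$. The result meets $\sigma^*$ once, so each double point can be removed by tubing one sheet into a parallel copy of $\sigma^*$. The two orientations of $\sigma^*$ occur equally often, and we obtain an embedded disc $c$ in the class $d+\sigma$. It has square zero, so it is a cap. Construct $c'$ in the class $d'+\sigma$ in the same way, and put it in general position. The two intersection numbers are $(d\pm\sigma)\cdot(d'+\sigma)=0$.
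\end{proof}

\begin{lemma}\label{lem:plumb}
Let $P\subset M$ be as in Lemma~\ref{lem:casson}, and choose $p\geq0$ disjoint pairs of tips. After taking the connected sum with $p$ copies of $\SxS$ outside $P$, there are caps $c_i,c_i'$ on these pairs with the following properties.
\begin{enumerate}
\item The $p$ sets $c_i\cup c_i'\cup(\text{$i$th summand})$ are disjoint.
\item For each $\lambda\in\{0,1\}^p$, the union $Q_\lambda$ of $P$ with thin thickenings of the caps $r_i^{\lambda_i}c_i$ and $c_i'$ is a $\pi_1$-negligible slice exterior. Its tips include the unused tips of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the exterior of $P$, and apply Lemma~\ref{lem:casson}. Join the two first-stage discs of the $i$th pair by an arc, and let $U_i\subset W$ be a regular neighborhood of the result. The $U_i$ can be chosen disjoint. By general position, $W\setminus\bigcup U_i$ is simply connected, since the complement of all the first stages is. Applying Lemma~\ref{lem:norman} in each $U_i$ gives (1).

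The fundamental group of the exterior of $Q_\lambda$ is normally generated by meridians of the caps. These are meridians of tips in $\partial P$. They lie in $W\setminus\bigcup U_i$, and so are trivial.

Attach $2$-handles to $Q_\lambda$ along the unused tips. The result is $\widehat P\cong B^4$ with some of its $2$-handles plumbed together, and the plumbings come in pairs of opposite sign. Such a pair is modeled by adding a $1$-handle and making a finger move along it. A $2$-handle on the Whitney circle undoes the finger move, and a second $2$-handle cancels the $1$-handle (cf.\ \cite[\S9.3]{GS}). All the new attaching circles can be isotoped off the earlier $2$-handles and into $\partial Q_\lambda$. Thus $Q_\lambda$ is a slice exterior.
\end{proof}

\subsection{Gropes}
Let $T$ be a punctured torus with simple closed curves $a,b$ that meet once. Put $G_2=T\times D^2$, with attaching region $\partial T\times D^2$ and with \emph{tips} $a\times\{1\}$ and $b\times\{-1\}$, framed by $T$. Let $G_{m+1}$ be the result of attaching $G_m$ to the second tip of $G_2$. Thus $G_m$ is a thickened grope with $m$ tips. Its \emph{spine} is a chain of punctured tori $T_1,\dots,T_{m-1}$, each attached to a curve on the previous one. We extend caps on the tips radially to the spine.

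In each copy of $T\times D^2$, a parallel copy of $b$ times $\partial D^2$ is a torus meeting $a\times\{1\}$ once, and likewise with $a$ and $b$ exchanged. These \emph{linking tori} include a system of surfaces in $\partial G_m$ dual to the tips.

Write $\widehat G_m=G_m\cup H_1\cup\dots\cup H_m$ for the result of attaching $2$-handles to the tips. Any one of these handles suffices to cap the attaching circle, and the resulting caps are coherently isotopic:

\begin{lemma}\label{lem:simplex}
The manifold $\widehat G_m$ is diffeomorphic to $H$ relative to the attaching region. There is a continuous family of embeddings $e_t:H\to\widehat G_m$, for $t=(t_1,\dots,t_m)$ in the simplex $\Delta^{m-1}$, that are standard near the attaching region and satisfy
\[e_t(H)\subset G_m\cup\bigcup_{t_i>0}H_i.\]
\end{lemma}

\begin{proof}
The manifold $\widehat G_2$ is the product of an interval with the $3$-manifold obtained from $T\times[-1,1]$ by attaching $2$-handles along $a\times\{1\}$ and $b\times\{-1\}$. This $3$-manifold is a ball, which proves the first claim for $m=2$. Compressing $T\times\{0\}$ along $a$ or along $b$ gives two discs in the ball with the same boundary, each using just one of the handles. They are isotopic relative to the boundary. Thickening the isotopy gives a path $p_s:H\to\widehat G_2$ such that $p_0$ uses only the first handle and $p_1$ only the second.

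Inductively, $\widehat G_{m+1}$ is $\widehat G_2$ with its second handle replaced by $\widehat G_m\cong H$. For $u\in\Delta^{m-1}$, let $\bar e_u:\widehat G_2\to\widehat G_{m+1}$ be $e_u$ on the second handle and the identity elsewhere. Set $e_{(1-s,su)}=\bar e_u\circ p_s$. This is independent of $u$ when $s=0$, so it defines a family on $\Delta^m$, and it has the required images.
\end{proof}

We next find these gropes in elliptic surfaces. Let $F$ be a torus with two fixed simple closed curves that meet once. Both are vanishing cycles of the Lefschetz fibration $E(1)\setminus\nu F\to D^2$, whose boundary is $F\times S^1$.

\begin{lemma}\label{lem:Y}
For each $q\ge1$ there is a blow-up $Y_q$ of $E(q)\setminus\nu F$ containing a copy of $G_{q+1}$. It is attached to $\partial Y_q$ along one of the fixed curves in a fiber, with the product framing. Its exterior is simply connected and odd. Each $T_i$ meets exactly one exceptional sphere, in one point, and that sphere misses the other stages. The surface $T_1$ misses a regular fiber.

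For $q\geq2$ there is an inclusion $Y_{q-1}\subset Y_q$ that meets the grope in the grope of $Y_{q-1}$.
\end{lemma}

\begin{proof}
Let $D$ be the base disc. Choose disjoint discs $D_1,D'\subset\Int D$ such that $E(1)\setminus\nu F$ lies over $D_1$, the manifold $Y_{q-1}$ lies over $D'$, and the fibration is a product elsewhere. Let $y\subset F$ be the attaching curve of the grope in $Y_{q-1}$, and let $x$ be the other fixed curve. If $q=1$, omit $D'$ and take either curve for $y$.

Take a thimble for $x$ over an arc $\ell$ from $\partial D$ to a critical value in $D_1$. It has square $-1$ relative to the product framing. It meets the square zero torus $y\times\partial D_1$ in one point. Orient the torus so that this point is positive, and resolve it. This gives a punctured torus of square $-1+2=1$. Blow up a point on it to get $T_1$, of square zero.

Let $\ell'$ be an arc from $\partial D_1$ to $\partial D'$ that misses $\ell$. The annulus $y\times\ell'$ joins a nonseparating curve on $T_1$ to the attaching curve of the grope in $Y_{q-1}$. It carries the framing induced by $T_1$ to the product framing. A regular neighborhood of the union is therefore $G_{q+1}$.

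The manifold $Y_q$ is simply connected, and the exceptional spheres kill the meridians of all the $T_i$. So the exterior is simply connected. One more blow-up, away from the grope, makes it odd.
\end{proof}

\subsection{Families of diffeomorphisms}\label{sec:families}
Fix $k\geq0$, and put $n=k+1$ and $N=2n+5$. We assemble a blow-up $X=X^\circ\cup O$ of the elliptic surface $E(N)$, with the two pieces lying over complementary discs in $S^2$.
\begin{itemize}
\item The interior of $X^\circ$ contains $F\times D_0$ and $Y_{2n+1}$, over discs that share a boundary arc, and $X^\circ$ is a product elsewhere. The grope $G=G_{2n+2}\subset Y_{2n+1}$ is attached to $F\times D_0$ along a curve $\gamma$ in a fiber over that arc.
\item The piece $O$ consists of two copies of $Y_2$, over discs that share a boundary arc, placed so that the attaching curves of their gropes coincide. The two bottom stages form a closed surface $T^+\cup T^-$ of genus two and square zero.
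\end{itemize}
The piece $O$ will matter only for Theorem~\ref{thm:B}.

Let
\[Z=X\#\CPb\#n(\SxS),\]
with the sums taken in $X^\circ$. For $j\geq1$ let $\s_j$ be the spin$^c$ structure on $Z$ whose first Chern class is dual to
\[(N-2+4j)F+\textstyle\sum_l E_l,\]
where the $E_l$ are all the exceptional spheres. We orient the two spheres that meet $T^+\cup T^-$ so that
\begin{equation}\label{eq:two}
\langle c_1(\s_j),[T^+\cup T^-]\rangle=2.
\end{equation}
The formal dimension of $\s_j$ is $-n$. For each open $\RR^4$-homeomorph $R\subset Z$, the families Seiberg--Witten invariant of $\s_j$ gives a homomorphism
\[\sw_j:\pi_k\Diff_c(R)\to\ZZ,\]
as recalled in Section~\ref{sec:SW}.

Let $\kappa$ be the connected sum of $j$ square knots, and let $M_\kappa$ be its exterior.

\begin{lemma}\label{lem:K}
There is a slice exterior $K\subset F\times D_0$ with the single tip $\gamma$, and another slice exterior $K'$ with the same boundary and tip, such that replacing $K$ by $K'$ performs knot surgery on $F$ using $\kappa$. The union $K\cup G$ is a $\pi_1$-negligible slice exterior in $X^\circ$.
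\end{lemma}

\begin{proof}
The knot $\kappa$ is the equatorial cross-section of an unknotted $2$-sphere in $S^4$ \cite{Zee}. Remove a small ball centered on this sphere from each hemisphere, and glue the two boundary components together. This gives $S^3\times S^1$, containing the product of an unknot with $S^1$. Identify the exterior of this torus with $F\times D_0$ so that $\gamma$ is a meridian of the unknot at the gluing level.

The equator meets $F\times D_0$ in a copy of $M_\kappa$. Cutting along it gives $F\times D_0=K\cup(M_\kappa\times I)$, where $K$ is the exterior of a concordance from $\kappa$ to itself. Let $K'$ be the exterior of the product concordance. Identify $\partial K$ with $\partial K'$ by a map that is the identity on both copies of $M_\kappa$. The replacement turns $F\times D_0$ into $M_\kappa\times S^1$. The longitude of $\kappa$ is null-homologous in $F\times D_0$, so it is identified with $\partial D_0$. The replacement is therefore a knot surgery.

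Attaching a $2$-handle to a concordance exterior along a meridian, with the product framing, gives the exterior of a spanning arc in $S^3\times I$. This is $B^4$. So $K$ and $K'$ are slice exteriors, and so is $K\cup G$ by Lemma~\ref{lem:simplex}.

The exterior of $K$ in $X^\circ$ is the union of $M_\kappa\times I$ with the exterior of $F\times D_0$. In the latter the curves of $F$ are null-homotopic, and $\partial D_0$ generates $\pi_1$. The fundamental group of the union is thus a quotient of $\pi_1(M_\kappa)$ in which the meridian dies, so it is trivial. It stays trivial when $G$ is removed, because of the exceptional spheres dual to the $T_i$.
\end{proof}

Let $P$ be $K\cup G$ with an external collar added. We identify the tips of $P$ with those of $G$, and extend caps through the collar by product annuli.

The manifolds $K\cup_\gamma H$ and $K'\cup_\gamma H$ are $4$-balls with the same boundary. By Cerf's theorem \cite{Cer} there is a diffeomorphism $\Phi$ between them that is the identity near the boundary. Suppose that $K$ lies in a $4$-manifold $M$, and let $M'$ be the result of replacing $K$ by $K'$. A thickened cap $e$ for $\gamma$ in the exterior of $K$ determines a diffeomorphism
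\[\Phi_e:M\to M',\]
equal to $\Phi$ on the ball $K\cup e(H)$ and to the identity elsewhere. It depends continuously on $e$.

The grope $G$ has $2n+2$ tips. Call the lowest one the \emph{spare tip}. The top three lie in $Y_2\subset Y_{2n+1}$. Two of these lie on the top stage, and we call them the \emph{$n$th pair}. Divide the $2n-2$ tips that are neither spare nor in $Y_2$ into pairs numbered $1,\dots,n-1$.

\begin{definition}
Take the sums defining $Z$ away from $K\cup G$. A \emph{cap system} consists of caps $c_i,c_i'$ in the exterior of $K\cup G\subset Z$ on the $i$th pair of tips, for $1\le i\le n$, such that the $n$ sets $c_i\cup c_i'\cup(\text{$i$th $\SxS$ summand})$ are disjoint.
\end{definition}

The vertices of $\Delta^{2n+1}$ correspond to the tips. The join of the $n$ pairs of vertices is a subcomplex $S^k\subset\Delta^{2n+1}$. Given a cap system and $\lambda\in\{0,1\}^n$, put the caps $r_i^{\lambda_i}c_i$ and $c_i'$ on the $i$th pair. The caps belonging to any one simplex of $S^k$ are disjoint. So Lemma~\ref{lem:simplex} gives a family $e_t$, $t\in S^k$, of thickened caps for $\gamma$. Choose a base point $t_0$ and define
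\[\alpha_\lambda=\big[\,t\mapsto\Phi_{e_{t_0}}^{-1}\circ\Phi_{e_t}\,\big].\]
All thickenings can be made as thin as we like. Hence $\alpha_\lambda$ is a class in $\pi_k\Diff_c(M)$ for any manifold $M$ containing a neighborhood of the union of $K$, the spine of $G$, and these $2n$ caps.

\begin{lemma}\label{lem:spare}
If $M$ also contains a cap on the spare tip that misses the other caps, then $\alpha_\lambda$ is trivial in $\pi_k\Diff_c(M)$.
\end{lemma}

\begin{proof}
The family $e_t$ extends over the cone on $S^k$ whose apex is the spare vertex.
\end{proof}

We postpone the following computation to Section~\ref{sec:SW}.

\begin{proposition}\label{prop:odd}
For every $j\ge1$ and every cap system for the corresponding $K\cup G$, there is $\lambda\in\{0,1\}^n$ such that the families Seiberg--Witten invariant $\sw_j(\alpha_\lambda)$ is odd.
\end{proposition}

\section{Exotic $\RR^4$'s}

\subsection{Open subsets of $\RR^4$}
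We first construct the summands.

\begin{proof}[Proof of Proposition~\ref{prop:intro}]
Take $j=1$. Apply Lemma~\ref{lem:plumb} to $P\subset X^\circ\#\CPb$ and the $n$ pairs of tips. This gives a cap system, and we choose $\lambda$ by Proposition~\ref{prop:odd}. By Lemma~\ref{lem:casson} there is a slice $\RR^4$, $R_k\subset Z$, built on $Q_\lambda$. It supports $\alpha_k=\alpha_\lambda$. The spare tip is a tip of $Q_\lambda$, so it has a cap in $\widehat Q_\lambda$ that misses all the others. By Lemma~\ref{lem:spare}, $\alpha_k$ dies under $R_k\to\Int\widehat Q_\lambda\cong\RR^4$.
\end{proof}

We recall end sums from \cite{Gom85}. A \emph{half-space} in an open $4$-manifold $V$ is a closed tubular neighborhood $\HH\cong\RR^3\times[0,\infty)$ of a proper ray. In an $\RR^4$-homeomorph all half-spaces are ambiently isotopic. Put $\check V=V\setminus\Int\HH$. The end sum is $V_1\natural V_2=\check V_1\cup_{\RR^3}\check V_2$. It is also the complement in $V_1\#V_2$ of a proper line that crosses the connecting sphere once.

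Let $R$ be a slice $\RR^4$ built on $Q$, and let $\Pi\subset\partial Q$ be a $3$-ball away from the tips. We can form $V\natural R$ \emph{at $\Pi$}, by gluing $\check V$ along an open $3$-ball in $\Pi$. Doing the same with $\Int\widehat Q$ in place of $R$ gives back $V$. Hence
\[V\natural R=V\setminus C\]
for a closed set $C$ in the interior of $\HH'=\RR^3\times[1,\infty)\subset\HH$. Here $\HH'\setminus C$ is homeomorphic to $\HH'$ relative to its boundary.

\begin{lemma}\label{lem:sum}
Let $V$ be an $\RR^4$-homeomorph with a half-space $\HH$. For each $k\ge0$, suppose given a slice $\RR^4$, $R_k$, a class $\alpha_k\in\pi_k\Diff_c(V\natural R_k)$ that dies in $\pi_k\Diff_c(V)$, and a homomorphism $\phi_k:\pi_k\Diff_c(V\natural R_k)\to\ZZ$ with $\phi_k(\alpha_k)\neq0$.

Then there is an open $\RR^4$-homeomorph $\R$ with $\check V\subset\R\subset V$ that has the following property. For each $k$ there are embeddings $f_1,f_2,\ldots:\R\to V\natural R_k$, all equal to the identity on $\check V$, such that the image of
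\[\Psi_k=(\phi_k\circ f_{i*})_{i\ge1}:\pi_k\Diff_c(\R)\to\textstyle\prod_{i\geq1}\ZZ\]
is isomorphic to $\ZZ^\infty$.
\end{lemma}

\begin{proof}
Write $V\natural R_k=V\setminus C_k$. Choose a locally finite family of disjoint half-spaces $\HH_{k,i}\subset\Int\HH$ around parallel rays. Choose diffeomorphisms $\theta_{k,i}$ of $V$, supported in $\HH$, that carry $\HH_{k,i}$ to $\HH'$. Set
\[\R=V\setminus\bigcup_{k,i}\theta_{k,i}^{-1}(C_k).\]
This is the end sum of $V$ with infinitely many copies of each $R_k$, and it is homeomorphic to $V$.

Fix $k$ and drop it from the notation for $\theta$ and $\HH$. Let $f_i=\theta_i|_{\R}$. Pushing $V$ off all the chosen half-spaces other than $\HH_i$ gives a self-embedding $\rho_i$ of $V$. It is isotopic to the identity through embeddings that fix $\HH_i$ pointwise. The map $g_i=\rho_i\theta_i^{-1}$ embeds $V\setminus C_k$ in $\R$, and $f_ig_i$ is isotopic to the identity of $V\setminus C_k$. For $l\ne i$, the embedding $\theta_i\rho_l\theta_l^{-1}$ is defined on all of $V$ and misses $\HH'$. So $f_ig_l$ factors through the inclusion $V\setminus C_k\subset V$, and it kills $\alpha_k$. Therefore
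\[\phi_k(f_{i*}g_{l*}\alpha_k)=\delta_{il}\,\phi_k(\alpha_k),\]
and the image of $\Psi_k$ has infinite rank. The image is countable, and every countable subgroup of $\prod\ZZ$ is free \cite{Spe}.
\end{proof}

To vary the diffeomorphism type we use radial families, as in \cite{Gom18,Shi}. A \emph{radial family} in an $\RR^4$-homeomorph $V$ consists of the images of the concentric open balls under a homeomorphism $\RR^4\to V$. The following statements rest on work of DeMichelis--Freedman and Taubes; we quote them from \cite[\S3]{Gom18}.

\begin{theorem}\label{thm:radial}
There are $\RR^4$-homeomorphs $R_S\subset\RR^4$ and $R_L\subset\CPb$, with compact submanifolds $K_S\subset R_S$ and $K_L\subset R_L$, such that the following hold.
\begin{enumerate}
\item In any radial family in $R_S$, no two members that contain $K_S$ are diffeomorphic relative to $K_S$.
\item In any radial family in any $\RR^4$-homeomorph, if two members contain a copy of $K_L$, then the larger does not embed in the smaller.
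\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\{V_t\}_{t\geq t_1}$ be a radial family in $R_S$ whose members contain $K_S$. Take $R_k\subset Z$ and $\alpha_k$ from Proposition~\ref{prop:intro}. We have
\[V_t\natural R_k\subset V_t\#R_k\subset S^4\#Z=Z,\]
by an embedding that is the given one on the support of $\alpha_k$. So Lemma~\ref{lem:sum} applies with $\phi_k=\sw_1$ and a half-space missing $K_S$. It gives $\R_t\subset V_t\subset\RR^4$ with the required surjections. Note that $V_t$ also embeds in $\R_t$ relative to $K_S$.

Suppose $s<t$ and $\R_s\cong\R_t$ relative to $K_S$. Then there is an embedding $\psi:V_t\to V_s$ fixing $K_S$. For $s<u<t$, the closure of $\psi(V_u)$ is a locally flat ball in $V_u$. By the annulus theorem \cite{Qui}, $\psi(V_u)$ and $V_u$ belong to one radial family, contradicting Theorem~\ref{thm:radial}(1).

There are only countably many isotopy classes of embeddings of $K_S$ in a given manifold. Each diffeomorphism type therefore occurs for only countably many $t$, and continuum many types occur.
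\end{proof}

\begin{remark}
The homomorphisms $\sw_j$ factor through $H_{k+1}(B\Diff_c)$. So the same proof shows that $H_l(B\Diff_c(\R);\ZZ)$ has a $\ZZ^\infty$ summand for every $l\geq1$.
\end{remark}

\subsection{Isotopies without compact support}
We now treat the $n$th pair of caps differently, by placing it in an end summand $V$ that is the same for all $k$ and $j$. The construction takes place in $Y_2$. Let $G^+\subset Y_2$ be the grope $G_3$ with a collar added, so that $G^+=P\cap Y_2$. Write $T_1\cup T_2$ for its spine.

\begin{lemma}\label{lem:V}
There exist the following.
\begin{enumerate}
\item A $\pi_1$-negligible submanifold $G^*\subset Y_2$, obtained by attaching finite Casson towers to the tips of $G^+$.
\item Caps $c,c'$ on the top two tips of $G_3$ in $G^*\#(\SxS)\#\CPb$, where the sums are taken away from $G_3$.
\item An $\RR^4$-homeomorph $V\supset K_L$, and a $3$-ball $\Pi\subset\partial G^*$ away from the attaching region and the tips.
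\item For $\epsilon=0,1$, an embedding
\[\iota_\epsilon:(\Int G^*)\natural V\to(\Int G^*)\#(\SxS)\#\CPb,\]
with the end sum formed at $\Pi$. It is the identity near $\partial G^*\setminus\Pi$, and its image contains the complex $\Gamma_\epsilon=T_1\cup T_2\cup r^\epsilon c\cup c'$, apart from $\partial T_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:casson} and~\ref{lem:Y}, with the linking tori as duals, we can attach Casson handles in $Y_2$ to the three tips of $G^+$. Call the union $G^\infty$. The manifold $T\times D^2$ is a boundary sum of collars on its two tip regions. Hence $\Int G^\infty$ is an end sum of interiors of Casson handles, and it is diffeomorphic to $\RR^4$ by Theorem~\ref{thm:CF}(2).

\emph{The caps.} Up to boundary points, $G^\infty$ is homeomorphic to $(T_1\times D^2)\cup H_a\cup H_b$. Here $H_a$ corresponds to the Casson handle on the lowest tip, and $H_b$ to the thickened $T_2$ with its two Casson handles. Join the first-stage discs of these two Casson handles by an arc in $H_b\setminus G_3$, passing through the collar. Lemma~\ref{lem:norman}, applied to a neighborhood of the discs and the arc, gives $c$ and $c'$.

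Surgering the torus $a\times\partial D^2$ along $H_a$ gives a sphere in $\partial((T_1\times D^2)\cup H_a)$ that meets the attaching circle of $H_b$ once. Let $A\subset\Int G^\infty$ be the interior of the union of $H_b$ with a thin regular neighborhood of this sphere and circle. Then $A\simeq S^2$, and $A$ misses $T_1$. It contains a topological sphere $\delta$ that meets $\Gamma_\epsilon$ in a single transverse point, which lies on $T_2$.

\emph{The manifold $V$.} Identify $(\Int G^\infty)\#(\SxS)$ with the complement of a point in $\SxS$. The complement $\Lambda$ of $A\#(\SxS)$ in $\SxS$ lies in a smooth ball $B_0$, which also contains $T_1\cup T_2$. By general position there is a diffeomorphism $g$ of $\SxS$ such that $g(B_0)$ misses $B_0\cup\Gamma_0$, while $g(\Gamma_1)$ misses $B_0$ and is transverse to $\Gamma_0$. Put
\[\mathcal A=(\SxS)\setminus(\Lambda\cup g\Lambda)\cong A\#(\SxS)\#A,\qquad \Gamma=\mathcal A\cap(\Gamma_0\cup g\Gamma_1),\qquad W=\mathcal A\setminus\Gamma.\]

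We claim that $W$ is simply connected. Since $\mathcal A$ is, it suffices to consider meridians. The meridians of the two copies of $T_2$ are killed by $\delta$ and $g\delta$. The linking tori express the meridian of each cap as a commutator involving one of these, so it is trivial too.

Next, $\Gamma$ consists of two capped tori with open collars, with finitely many pairs of points identified. Hence $H_2(\mathcal A,W)\cong H^2_c(\Gamma)\cong\ZZ^2$, and $\delta,g\delta$ map to a basis. So any class in $H_2(\mathcal A)$ lifts to $H_2(W)$ after adding multiples of $\delta$ and $g\delta$. These spheres are null-homologous in $\SxS$, and thus $H_2(W)\to H_2(\SxS)$ is onto.

By Theorem~\ref{thm:CF}(3), $W$ contains a locally flat copy $\N$ of $(\SxS)\setminus\Int B^4$. The manifold $V'=(\SxS)\setminus\N$ is contractible, and its end is homeomorphic to $S^3\times\RR$. It is therefore an $\RR^4$-homeomorph \cite{Fre}. Put $V=V'\natural R_L$.

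\emph{The embeddings.} The compact set $\N_\epsilon=g^{-\epsilon}\N$ lies in $(\Int G^\infty)\#(\SxS)$ and misses $\Gamma_\epsilon$. Since $\Int G^\infty\cong\RR^4$, both $\N_0$ and $\N_1$ lie in $\Omega\#(\SxS)$ for a large round ball $\Omega$. Truncate the Casson handles at a height so large that the resulting $G^*$ contains $\Omega$ in its interior. Its exterior is simply connected by Theorem~\ref{thm:CF}(1).

Removing $\N_\epsilon$ from $\Omega\#(\SxS)$ leaves a copy of $V'$ minus a ball. So removing it from $G^*\#(\SxS)$ leaves $G^*\#V'$. Blow up a point of $\Int G^*$ away from $\Omega$, $G_3$ and the caps. We obtain a copy of $G^*\#V'\#R_L$ in $G^*\#(\SxS)\#\CPb$ that contains $\Gamma_\epsilon$.

Finally, choose $\Pi$ and delete two disjoint rays that run from $\Int\Pi$ to the ends of $V'$ and $R_L$, each crossing the relevant connecting sphere once. By general position they miss $\Gamma_\epsilon$. The interior of what remains is $(\Int G^*)\natural V$, by an identification that is the identity near $\partial G^*\setminus\Pi$.
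\end{proof}

Let $\HH\subset V$ be the half-space used for this sum. By \cite{Qui} (see \cite[\S3]{Gom18}) there is a homeomorphism $\eta:\RR^4\to V$ that takes a tube around a straight radial ray onto $\HH$ and is a local diffeomorphism near that tube. In particular $\check V$ is a topological half-space. Fix a locally flat topological ball $B\subset\check V$ that meets $\partial\check V$ in a smooth $3$-ball, its \emph{face}. Take $B$ so large that its interior relative to $\check V$ contains both compact sets $\check V\cap\iota_\epsilon^{-1}(\Gamma_\epsilon)$.

From now on, the extra blow-up and the $n$th stabilization in the definition of $Z$ are the ones made in $G^*\subset Y_2\subset X^\circ$. The other stabilizations are made in $X^\circ\setminus G^*$. By the disc theorem, their positions do not affect $Z$, the $\s_j$, or the embeddings of $O$ and $\iota_\epsilon(B)$ in $Z$. The next statement is also proved in Section~\ref{sec:SW}.

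\begin{proposition}\label{prop:vanish}
For each $k$, the following holds for all sufficiently large $j$. If $R\subset Z\setminus O$ is an open $\RR^4$-homeomorph containing $\iota_0(B)$ or $\iota_1(B)$, then $\sw_j$ vanishes on the kernel of $\pi_k\Diff_c(R)\to\pi_k\Diff(R)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For each $k$ fix $j$ as in Proposition~\ref{prop:vanish}, and construct $P$ using this $j$. By Theorem~\ref{thm:CF}(2), $P^*=P\cup G^*$ is a slice exterior. It is $\pi_1$-negligible in $X^\circ$, because $P$ is and the meridians of the towers die in $Y_2\setminus G^*$.

Apply Lemma~\ref{lem:plumb} to $P^*$ and the first $n-1$ pairs of tips. Together with the caps $c,c'$ of Lemma~\ref{lem:V} on the $n$th pair, this gives a cap system. Choose $\lambda$ by Proposition~\ref{prop:odd}. Put $\epsilon=\lambda_n$ and $Q=Q_{(\lambda_1,\dots,\lambda_{n-1})}$, with its tips chosen away from $\Pi$. Let $R_k\subset\Int X^\circ\#(n-1)(\SxS)$ be a slice $\RR^4$ built on $Q$. Extending $\iota_\epsilon$ by the identity gives an embedding
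\[V\natural R_k\to Z\setminus O\]
whose image contains $K$, the spine of $G$, and the $2n$ caps that define $\alpha_\lambda$.

Let $V_t\subset V$ be the image under $\eta$ of the union of the open ball of radius $t$ with an open tube slightly larger than $\eta^{-1}(\HH)$. It is diffeomorphic to the image of the ball alone. We consider only $t$ so large that this ball contains $\eta^{-1}(B\cup K_L)$, a condition independent of $k$.

In $V\natural R_k$, the spine and the caps meet $\check V$ only within $B$. So $\alpha_\lambda$ defines a class $\alpha_k\in\pi_k\Diff_c(V_t\natural R_k)$, and $\sw_j(\alpha_k)$ is odd. By Lemma~\ref{lem:spare}, it dies in $V_t\natural\Int\widehat Q=V_t$. Apply Lemma~\ref{lem:sum} to $V_t$ with $\phi_k=\sw_j$, and call the result $\R_t$.

Every coordinate of $\Psi_k$ is $\sw_j$ for an embedding of $\R_t$ in $Z\setminus O$ whose image contains $\iota_\epsilon(B)$. By Proposition~\ref{prop:vanish}, $\Psi_k$ factors through the image of $\pi_k\Diff_c(\R_t)$ in $\pi_k\Diff(\R_t)$. That image therefore surjects onto $\ZZ^\infty$.

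Each of $\R_t$ and $V_t$ embeds in the other. By Theorem~\ref{thm:radial}(2), the $\R_t$ are pairwise nondiffeomorphic as oriented manifolds, so they realize continuum many diffeomorphism types.
\end{proof}

\section{Families Seiberg--Witten Invariants}\label{sec:SW}

It remains to prove Propositions~\ref{prop:odd} and~\ref{prop:vanish}. Let $\Diff(Z,\s)$ be the group of orientation-preserving diffeomorphisms that preserve the isomorphism class of a spin$^c$ structure $\s$. Part (1) below is Konno's construction \cite{Kon}. Part (2) is the gluing formula of Baraglia--Konno \cite[Theorem 1.1]{BK}, applied to a family in which $H^+(\#n(\SxS))$ is a sum of $n$ independent M\"obius bundles over $T^n$.

\begin{theorem}\label{thm:SW}
Let $Z$ be closed and simply connected, let $\s$ have formal dimension $-n<0$, and suppose $b^+(Z)\geq n+2$.
\begin{enumerate}
\item There is a class $\mathbb{SW}(\s)\in H^n(B\Diff(Z,\s);\ZZ/2)$ whose value on a bundle over a closed $n$-manifold counts the solutions of the generically perturbed fiberwise Seiberg--Witten equations. On the subgroup that acts trivially on homology, the signed count gives an integral lift.
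\item Suppose $Z=M\#n(\SxS)$ and $\s$ is the sum of $\s_M$ with the spin structures of the other summands. The value of $\mathbb{SW}(\s)$ on the bundle over $T^n$ with commuting monodromies $r_1,\dots,r_n$ is $\SW(M,\s_M)$ modulo $2$.
\end{enumerate}
\end{theorem}

Our $Z$ has $b^+=2N-1+n$, so the theorem applies to each $\s_j$. A $k$-sphere of homologically trivial diffeomorphisms determines a bundle over $S^n$ by clutching, and $\sw_j$ is the value of the integral class on this bundle. It is a homomorphism. Diffeomorphisms compactly supported in an $\RR^4$-homeomorph are homologically trivial, by the Alexander trick. The same holds for the diffeomorphisms $\Phi_{e}^{-1}\Phi_{e'}$ defining $\alpha_\lambda$, as we check in the next proof.

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
Let $Z'$ be obtained from $Z$ by replacing $K$ with $K'$. Define $\s_j'$ on $Z'$ by the same formula as $\s_j$, using a fiber that misses $K$.

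Let $e$ be a thickened cap for $\gamma$. The map $\Phi_e$ is the identity outside a ball containing $K$, and restriction to the complement of a ball is injective on $H^2$. So $\Phi_e$ matches the classes in $Z$ and $Z'$ dual to any closed surface in the exterior of $K$. In particular $\Phi_e^*\s_j'=\s_j$. Such surfaces generate $H_2(Z)$ because $H^2(K)=0$, so the action of $\Phi_e$ on homology is independent of $e$.

The Seiberg--Witten polynomial of $E(N)$ is $(u-u^{-1})^{N-2}$, where $u$ corresponds to $F$. By \cite{FS}, knot surgery multiplies it by $\Delta_\kappa(u^2)=(u^2-1+u^{-2})^{2j}$. The coefficient of $u^{N-2+4j}$ is thus $0$ before the surgery and $\pm1$ after it. By the blow-up formula and Theorem~\ref{thm:SW}(2), the bundles over $T^n$ with monodromies $r_1,\dots,r_n$ have invariant $0$ for $(Z,\s_j)$ and $1$ for $(Z',\s_j')$.

We connect these two bundles through a space of caps. Let $J_i$ be the discrete set of symbols $r_i^lc_i$ and $r_i^lc_i'$ with $l\in\ZZ$, and let $J=J_1*\dots*J_n$ be their join. The caps at the vertices of any simplex of $J$ are disjoint. Lemma~\ref{lem:simplex} therefore gives a continuous family $e_x$, $x\in J$, of thickened caps for $\gamma$.

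The group $\ZZ^n=\langle r_1,\dots,r_n\rangle$ acts on $J$, on $Z$ and on $Z'$. Since $r_i$ fixes $K\cup G$ and the caps of the other pairs, we have
\[e_{gx}=g\circ e_x,\qquad \Phi_{e_{gx}}=g\circ\Phi_{e_x}\circ g^{-1}\qquad(g\in\ZZ^n).\]
Take product bundles with fibers $Z$ and $Z'$ over the two cones of the suspension $SJ$, and glue them by the maps $\Phi_{e_x}$. The result is $\ZZ^n$-equivariant. It induces a bundle with structure group $\Diff(Z,\s_j)$ over
\[\mathcal B=\RR^n\times_{\ZZ^n}SJ.\]
Let $w\in H^n(\mathcal B;\ZZ/2)$ be its class $\mathbb{SW}(\s_j)$.

The space $\mathcal B$ fibers over $T^n$ with fiber $SJ$. The two cone points give sections, over which we recover the two bundles above. So $w$ takes different values on the two sections, and it is not pulled back from $T^n$. The fiber $SJ$ is $(n-1)$-connected, so the sequence
\[H^n(T^n;\ZZ/2)\to H^n(\mathcal B;\ZZ/2)\to H^n(SJ;\ZZ/2)\]
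is exact. Hence $w$ restricts to a nonzero $\ZZ^n$-invariant functional on
\[H_n(SJ)\cong\widetilde H_0(J_1)\otimes\dots\otimes\widetilde H_0(J_n).\]

The group $\widetilde H_0(J_i)$ is generated by the translates of $[c_i]-[c_i']$ and $[r_ic_i]-[c_i']$. So $w$ is nonzero on $\bigotimes_i([r_i^{\lambda_i}c_i]-[c_i'])$ for some $\lambda\in\{0,1\}^n$. This class is carried by the suspension of the sphere $S^k\subset J$ that defines $\alpha_\lambda$, and the bundle over that suspension is clutched by $\alpha_\lambda$. Thus $\sw_j(\alpha_\lambda)$ is odd.
\end{proof}

The last proof uses the adjunction inequality to obstruct isotopy, following Baraglia \cite{Bar}.

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
It suffices to treat each $\epsilon$ separately, and we identify $B$ with $\iota_\epsilon(B)\subset Z$. Let $M$ be the union of $Z\setminus(\Int O\cup B)$ with the interior of the face of $B$. It is a smooth simply-connected $4$-manifold with boundary, and its homology is finitely generated. Let $\G$ be the group of homologically trivial diffeomorphisms of $Z$ with compact support in $\Int M$.

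Suppose that $\alpha\in\pi_k\Diff_c(R)$ dies in $\pi_k\Diff(R)$. Choose a compact smooth neighborhood $L\subset R$ of $B$. Then $\alpha$ restricts to a null-homotopic family of embeddings $L\to R$. By parametrized isotopy extension, $\alpha$ is represented by a compactly supported family that fixes $L$. Its extension to $Z$ thus comes from $\pi_k\G$. So it is enough to show that $\sw_j$ vanishes on $\pi_k\G$ for all large $j$.

\emph{Step 1: a torus.} By Lemma~\ref{lem:simplex}, the attaching circle of $G^*$ bounds an embedded disc in any neighborhood of $\Gamma_0$. Pulling it back by $\iota_0$ gives a smooth disc in the boundary sum of $G^*$ and $B$. This sum has $H_2=0$, so the disc is homologous to $T_1$ relative to the boundary.

Now use the copy of $G^*$ in $O$ whose bottom stage is $T^+$. Join its $3$-ball $\Pi$ to $\partial O$ by a tube in $O$ that misses $T^-$. Continue with a tube $\tau\cong I\times D^3$ in $M$ that ends on the face of $B$. This embeds a neighborhood of the disc in $O\cup\tau\cup B$. The disc and $T^-$ together form a smooth torus $\Sigma$ homologous to $T^+\cup T^-$. It has square zero, and $\langle c_1(\s_j),[\Sigma]\rangle=2$ by \eqref{eq:two}.

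If a family in $\G$ fixes $\tau$ pointwise, then its bundle over $S^n$ contains $S^n\times\Sigma\times D^2$. Choose fiberwise metrics with a long flat neck along $\Sigma\times\partial D^2$. There are no solutions on the flat $3$-torus for a spin$^c$ structure with $c_1\neq0$. By the neck-stretching argument of \cite{KrM}, which is uniform over a compact base \cite{Bar}, no fiber has a solution once the neck is long enough. So every $\sw_j$ vanishes on such a family.

\emph{Step 2: the space of tubes.} Let $\mathcal E$ be the space of embeddings $I\times D^3\to M$ that agree with $\tau$ near the ends. We claim that $\pi_0\mathcal E$ is finite and that $\pi_k\mathcal E$ is polycyclic for $k\geq1$. The space $\mathcal E$ fibers over the space of arcs $\Emb_\partial(I,M)$ with homotopy fiber $\Omega SO(3)$. The space of arcs is connected by general position.

For the higher groups we use embedding calculus, which converges because arcs have codimension three \cite{GW,GK}. Each homotopy group of $\Emb_\partial(I,M)$ is that of a finite stage of the Taylor tower. The first stage is the loop space of the unit tangent bundle of $M$. For $p\geq2$, the $p$th layer is the $p$-fold loop space of the total homotopy fiber of a cube of ordered configuration spaces of at most $p$ points in $\Int M$ \cite[\S\S9--10]{Wei}. These configuration spaces are iterated fibrations of punctured copies of $\Int M$. They and the unit tangent bundle are simply connected, and have finitely generated homotopy groups by Serre's theorem. The claim follows from the long exact sequences.

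\emph{Step 3: conclusion.} Consider the homomorphism
\[(\sw_j)_{j\geq1}:\pi_k\G\to\textstyle\prod_{j}\ZZ.\]
By Step 1 and isotopy extension, it vanishes on every class whose restriction to $\tau$ is trivial in $\pi_k\mathcal E$. By Step 2, such classes form a subgroup of finite index if $k=0$, and a subgroup with finitely generated quotient if $k\geq1$. So the image is finitely generated.

For any one family, the a priori bounds on solutions allow only finitely many spin$^c$ structures of formal dimension $-n$ to have nonzero invariant. Each generator of the image therefore has only finitely many nonzero coordinates. Hence $\sw_j$ vanishes on $\pi_k\G$ for all large $j$.
\end{proof}

\end{document}
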